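# Gauging the Whole Quark Flavor Group at the TeV Scale

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that all 24 gauge bosons of the quark flavor group $SU(3)^3$ can have masses of a few TeV. In a supersymmetric theory, vanishing $D$-terms force the gauge bosons of $SU(3)$ to be degenerate if and only if the flavons are all triplets, or all antitriplets. We use this to build a renormalizable, anomaly free model with an accidental custodial symmetry. With flavor-blind soft terms, Minimal Flavor Violation follows, except for loops of the fields that cancel the anomalies. We bound their one-loop contribution to meson mixing for arbitrary angles and phases. In two examples every flavor gauge boson lies between about 4 and 5 TeV, and the largest expectation value is 25 TeV and 13 TeV respectively. Models based on the inverted hierarchy need $10^5$ TeV.

## 1 Introduction

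The gauge interactions of the Standard Model (SM) quarks respect the flavor group $SU(3)_Q\times SU(3)_U\times SU(3)_D$. If this group is gauged and spontaneously broken, its 24 vectors mediate flavor changing neutral currents (FCNC). For a generic breaking pattern, kaon mixing pushes the breaking scale to $10^4$–$10^5$ TeV [1].

Grinstein, Redi and Villadoro (GRV) [2] showed that a few of these vectors can nevertheless be light. The fermions that cancel the anomalies make the Yukawa couplings inversely proportional to the vacuum expectation values (VEVs) of the flavons, as in [3]. The dangerous vectors are then the heaviest ones. In the $SU(3)^3$ example of GRV one flavor diagonal vector has a mass of 2.8 TeV, the next is at 53 TeV, and the largest VEV is $10^5$ TeV. Later versions keep this hierarchy [4]. Gauging only the two light generations in the same way still puts the $SU(2)_Q$ vectors at $10^5$ TeV [5].

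To bring the whole group down one needs a different protection. Exchange of a degenerate multiplet of vectors is flavor blind, and it was noted in [6] that a TeV scale flavor group calls for an accidental custodial symmetry to enforce the degeneracy. For $SU(2)$ broken by doublets this is automatic [7]. Belfatto and Berezhiani [8] applied it to the $SU(2)$ subgroup of a leptonic $SU(3)$, with the other five vectors heavier, and suggested the same for quarks.

For a full $SU(3)$, three triplets with equal and orthogonal VEVs would do, but the general scalar potential does not produce such a vacuum. Degenerate octets have instead been obtained from strong dynamics in technicolor [9], or from a symmetry of a composite sector whose breaking is assumed to be minimal [10]. We know of no weakly coupled gauging of $SU(3)^3$ in which the degeneracy is automatic.

In this paper we obtain it from supersymmetry. When only triplets have VEVs, the matrix that splits the vector masses is the $D$-term, and it vanishes. These vacua are the familiar baryonic directions of supersymmetric QCD [11]. Our contribution is to use them to construct a complete flavor model, with the following properties.

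1. All 24 vectors are at a common scale, for arbitrary quark masses and mixings.
2. No global flavor symmetry is imposed on the superpotential. If the soft terms are flavor blind, Minimal Flavor Violation (MFV) [9,12] holds at tree level. It also holds at every loop order, apart from the couplings of the "spectator" fields that cancel the anomalies.
3. The one-loop spectator contribution to meson mixing obeys a bound that depends only on the spectator masses.

MFV has been obtained from gauged flavor in supersymmetry before [13], with the flavor group broken at a high scale. Here it applies to the exchange of the flavor vectors themselves.

Below we present the mechanism and the model, derive the experimental bounds, and give two examples. The vacuum and the loops are worked out in the appendices.

## 2 Degenerate Vectors From D-Flatness

Consider first a single $SU(3)$, with chiral multiplets in a representation $R$ and canonical kinetic terms. The mechanism rests on the following fact.

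*The eight vectors are degenerate at every $D$-flat point of $R$ if and only if the non-singlet part of $R$ consists only of triplets or only of antitriplets.*

For triplets $\phi_a$, define $\Sigma=\sum_a\phi_a\phi_a^\dagger$ and $A=gA^bT^b$. The $D$-terms and the mass term are

$$D^b=g\,{\rm Tr}(T^b\Sigma),\qquad {\cal L}_{mass}={\rm Tr}(A^2\Sigma). \tag{1}$$

Thus $D^b=0$ means $\Sigma=f^2\mathbb 1$, and every vector has mass $gf$. This holds for any number of triplets and any superpotential, and likewise for antitriplets.

Conversely, if $R$ contains $3\oplus\bar3$, equal VEVs for the two are $D$-flat and leave $SU(2)$ unbroken. Suppose instead that $R$ contains a larger irreducible representation, with Dynkin labels $(n_1,n_2)$. Set $n=n_1^2+n_1n_2+n_2^2$, so that $n>n_1+n_2>1$. With roots of squared length 2, the highest weight has squared length $2n/3$ and the Casimir is $2n/3+2(n_1+n_2)$.

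Let $\phi$ be the sum of three unit weight vectors, belonging to the highest weight and to its rotations by $\pm120^\circ$. These weights add up to zero. Their differences have squared length $2n>2$, so they are not roots. Hence $\phi$ is $D$-flat. A unit Cartan generator $t$ has $\|t\phi\|^2=n$, while the Casimir gives $[n+3(n_1+n_2)]/4<n$ for the average over all eight generators. The vectors are therefore not degenerate.

We accordingly break the flavor group only with fields that are fundamentals of each factor acting on them. The chiral multiplets, apart from the usual leptons and Higgs doublets $H_{u,d}$, are the following.

| | copies | $SU(3)_Q$ | $SU(3)_U$ | $SU(3)_D$ | $SU(3)_c$ | $SU(2)_L$ | $U(1)_Y$ |
|---|---|---|---|---|---|---|---|
| $Q$ | 1 | $\bar3$ | 1 | 1 | 3 | 2 | $1/6$ |
| $U^c$ | 1 | 1 | $\bar3$ | 1 | $\bar3$ | 1 | $-2/3$ |
| $D^c$ | 1 | 1 | 1 | $\bar3$ | $\bar3$ | 1 | $1/3$ |
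| $\Psi_u$ | 1 | $\bar3$ | 1 | 1 | 3 | 1 | $2/3$ |
| $\Psi_d$ | 1 | $\bar3$ | 1 | 1 | 3 | 1 | $-1/3$ |
| $Y_u$ | 1 | 3 | 3 | 1 | 1 | 1 | 0 |
| $Y_d$ | 1 | 3 | 1 | 3 | 1 | 1 | 0 |
| $S_Q$ | 3 | 3 | 1 | 1 | 1 | 1 | 0 |
| $S_U$ | 3 | 1 | 3 | 1 | 1 | 1 | 0 |
| $S_D$ | 3 | 1 | 1 | 3 | 1 | 1 | 0 |

The fields $\Psi_q$ and $Y_q$, with $q=u,d$, have partners $\Psi_q^c$ and $\bar Y_q$ in the conjugate representations. For $X=Q,U,D$ we write $S_X$ as a $3\times3$ matrix whose columns are the three copies. On $S$, $A$ and $f$, the subscript $q$ stands for $U$ or $D$.

For each factor $X$ we add spectators that are singlets of color and of $SU(2)_L$. These are neutral triplets $N$, and antitriplets $E$. Each $E$ comes with three flavor singlets $\bar E$ of opposite hypercharge, similar to the fields used in [8].

| $X$ | hypercharges of the $E$'s | number of $N$'s |
|---|---|---|
| $Q$ | $-1$ | 4 |
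| $U$ | $1,\,1,\,0$ | 3 |
| $D$ | $-1,\,0,\,0$ | 3 |

All anomalies cancel:

- The cubic anomalies from the quarks, $S$, $E$ and $N$ are $-6+3-1+4=0$ for $SU(3)_Q$, and $-3+3-3+3=0$ for the other two factors.
- The $SU(3)_X^2U(1)_Y$ anomalies from the quarks and the $E$'s are $1-1$, $-2+2$ and $1-1$.
- The new fields are vector-like under the SM group.

We impose matter parity, under which the Higgs doublets and the flavons are even. We also impose three flavor-blind parities, each reversing the sign of the spectators of one factor. Omitting the lepton Yukawas and the Higgs mass term, the most general renormalizable superpotential is

$$
\begin{aligned}
W={}&\sum_q\Big[\lambda_q\,QH_q\Psi_q^c+M_q\Psi_q\Psi_q^c\Big]+\lambda_u'\Psi_uY_uU^c+\lambda_d'\Psi_dY_dD^c\\
&+\sum_q\Big[{\rm Tr}\,\bar Y_q^T\big(\mu_qY_q-S_Qh_qS_q^T\big)+\xi_q\det Y_q+\bar\xi_q\det\bar Y_q\Big]\\
&+\sum_X\Big[\kappa_X\det S_X+\tfrac12\Phi_X^T\,{\cal M}_X(S_X)\,\Phi_X\Big].
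\end{aligned}\tag{2}
$$

The three trialities exclude any other flavon term. Here $h_{u,d}$ are arbitrary $3\times3$ matrices, and $\Phi_X$ collects the spectators. Their mass matrix ${\cal M}_X$ contains arbitrary couplings $ES\bar E$ and $\epsilon SNN$, and bare masses for the neutral fields.

Generically all spectators are massive. This is clear for $E$ and $\bar E$. For the $N$'s, take $S_X\propto\mathbb 1$ and choose the three antisymmetric coupling matrices to be $so(3)$ generators acting on the copies. Use spin 1 for three copies and twice spin $1/2$ for four. The mass matrix is then a spin-orbit coupling, with eigenvalues proportional to $(1,-1,-2)$ or $(1/2,-1)$, none of which vanishes.

In explicit formulas we set $\xi_q=\bar\xi_q=0$, a choice that is stable under renormalization. The symmetry argument of Sec. 2.2 does not require it.

### 2.1 Vacuum and Spectrum

Neglect for the moment $\kappa_X$ and the soft terms. The $F$-terms give

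$$\bar Y_q=0,\qquad Y_q=S_Qh_qS_q^T/\mu_q. \tag{3}$$

Only fundamentals have VEVs, so the $D$-terms give

$$S_QS_Q^\dagger+Y_uY_u^\dagger+Y_dY_d^\dagger=f_Q^2\mathbb 1,\qquad S_qS_q^\dagger+Y_q^TY_q^*=f_q^2\mathbb 1 . \tag{4}$$

Any $Y_{u,d}$ can be obtained for which (4) leaves $S_XS_X^\dagger$ positive definite. One solves (4) for $S_X$ and then (3) for $h_q$.

The remaining flat directions are the three determinants $\det S_X$. They are fixed by $\kappa_X$ and by a soft mass $-m^2$ for the flavons, at

$$f_X\simeq m/(\sqrt2\,\kappa_X). \tag{5}$$

Appendix A shows that this vacuum is a local minimum with no massless physical flavon scalars, for any size of the top entry of $Y_u$. The flavor scale is thus set by the soft terms. We work at leading order in $m/(gf)$ and $m/\mu_q$.

In the basis where $Y_q$ is diagonal, with entries $\hat Y_i$, the light antiquarks are $c_iU^c_i-s_i\Psi^c_{ui}$, and similarly in the down sector. Before electroweak breaking,

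$$\frac{s_i}{c_i}=\frac{\lambda_q'\hat Y_i}{M_q},\qquad y_i=\lambda_qs_i,\qquad m_{q_i'}=\frac{M_q}{c_i}, \tag{6}$$

where $s_i^2+c_i^2=1$, $y_i$ are the Yukawa couplings and $m_{q'_i}$ are the masses of the heavy quarks. The CKM matrix $V$ is the misalignment between $Y_u$ and $Y_d$. Small Yukawas now correspond to small VEVs, so they introduce no large scale.

Absorb the gauge couplings into the fields and set $A=A_Q$, $B_q=-A_q^T$. The vector mass term is $\sum_X\|A_XS_X\|^2+\sum_q\|AY_q-Y_qB_q\|^2$. By (4) it equals

$${\cal L}_{mass}=f_Q^2\,{\rm Tr}A^2+\sum_q\Big[f_q^2\,{\rm Tr}B_q^2-2\,{\rm Tr}\big(AY_qB_qY_q^\dagger\big)\Big]. \tag{7}$$

The $S_X$ have dropped out, and the only flavor structure left is that of $Y_{u,d}$. For equal gauge couplings and equal $f_X$, the Cauchy–Schwarz inequality applied to the last term shows that each of the 24 masses satisfies

$$\big|M_V^2-g^2f^2\big|\le g^2\sqrt{\hat Y_t^4+\hat Y_b^4}. \tag{8}$$

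### 2.2 Accidental Minimal Flavor Violation

Switch off the couplings of $S_X$ to the spectators. Then (2) is invariant under a global group $SU(3)_C^3$,

$$S_X\to S_XV_X^\dagger,\qquad h_q\to V_Qh_qV_q^T, \tag{9}$$

with $h_u$ and $h_d$ as the only spurions. This symmetry is an accident of holomorphy. The mass terms and quartics that would break it in an ordinary potential cannot be written in $W$. We call the soft terms flavor blind if they also respect (9), and we assume this unless stated otherwise. For the squark soft masses it already follows from gauge invariance.

At $h_q=0$ the vacuum $S_X=f_X\mathbb 1$ preserves the diagonal combination of the gauge group and $SU(3)_C^3$. This acts on the quarks as the usual flavor group. In that vacuum all flavor vectors, flavons and heavy quarks are massive.

Integrating them out therefore gives, at each loop order, coefficients that are covariant power series in $h_q$ and $h_q^*$. The Yukawa matrices are such series too, and they start with a nonzero multiple of $h_q$. We can then trade $h_q$ for $y_q$, which is the definition of MFV [12].

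### 2.3 Remarks

GRV pointed out that direct proportionality between Yukawas and flavon VEVs normally fails, because inverse powers of the Yukawas appear in the vector propagator. They concluded that MFV can only be accidental. Here the $f_X^2$ terms in (7) remove the inverse powers, and gauge invariance together with supersymmetry enforces the accident.

The degeneracy is not very sensitive to the soft terms. Add a traceless mass matrix $\delta m^2$ for one of the $S_X$, neglect $Y_q$, and write $SS^\dagger=f^2(1+\delta)$ with $\delta$ traceless. The potential contains $\frac14g^2f^4\,{\rm Tr}\,\delta^2+f^2\,{\rm Tr}(\delta m^2\,\delta)$, so

$$\delta=-2\,\delta m^2/M_V^2 . \tag{10}$$

This splitting is an octet, and it contributes to $\Delta F=2$ transitions only at second order.

The spectator parities can be broken by small couplings that mix the charged spectators with the leptons and let them decay. We neglect these couplings in what follows.

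## 3 Experimental Bounds

We write $(J_{L})_{ij}=\bar q_{Li}\gamma^\mu q_{Lj}$, and similarly for $J_R$. The $\Delta F=2$ Hamiltonian contains $C^1(J_L)_{ij}^2+\tilde C^1(J_R)_{ij}^2$. The two operators have the same matrix element, so the data constrain $C^1+\tilde C^1$. The strongest limit comes from kaons [1],

$$|{\rm Im}(C_K^1+\tilde C^1_K)|<2.0\cdot10^{-15}\ {\rm GeV}^{-2}. \tag{11}$$

### 3.1 Vector exchange at tree level

Consider the down sector in its mass basis. The up sector follows by exchanging $u$ and $d$. With $c$ and $s$ the diagonal matrices defined by (6), the interaction is, up to an overall sign,

$${\cal L}_{int}={\rm Tr}[AJ_L]+{\rm Tr}\big[(cB_dc+sAs)J_R\big].$$

Let $\Pi$ be the projector on traceless matrices. Integrating out $B_{u}$ and $B_d$ with (7) has three effects.

First, it generates a term proportional to ${\rm Tr}[\Pi(cJ_Rc)]^2$, which has no $\Delta F=2$ part. Second, it changes the off-diagonal source of $A$ to $(J_L)_{ij}+r_{ij}(J_R)_{ij}$, where

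$$r_{ij}=s_is_j+c_ic_j\hat Y_i\hat Y_j/f_D^2 .$$

Third, it changes the propagator of $A$ to

$${\cal R}=(f_Q^2-{\cal K}_u-{\cal K}_d)^{-1},\qquad {\cal K}_q(A)=\Pi\big[Y_q\,\Pi(Y_q^\dagger AY_q)\,Y_q^\dagger\big]/f_q^2 .$$

If $e_{ij}$ is the matrix unit, the result for $i\ne j$ is

$${\cal H}_{\Delta F=2}=C_{ij}\big[(J_L)_{ij}+r_{ij}(J_R)_{ij}\big]^2,\qquad C_{ij}=\tfrac14{\rm Tr}\big[e_{ij}{\cal R}(e_{ij})\big]. \tag{12}$$

Each right-handed current costs a factor $r_{ij}\propto y_iy_j$.

We can control $C_{ij}$ to all orders in $Y/f$. Define $P=Y_uY_u^\dagger$, $\epsilon_u=\hat Y_t^4/(f_Q^2f_U^2)$ and $\epsilon_d=\hat Y_b^4/(f_Q^2f_D^2)$, and assume $\epsilon_u+\epsilon_d<1$. With ${\cal R}_0=(f_Q^2-{\cal K}_d)^{-1}$ we have the identity

$${\cal R}={\cal R}_0+{\cal R}_0{\cal K}_u{\cal R}_0+{\cal R}_0{\cal K}_u{\cal R}{\cal K}_u{\cal R}_0 .$$

The matrix $e_{ij}$ is an eigenvector of ${\cal K}_d$, with eigenvalue $\hat Y_i^2\hat Y_j^2/f_D^2$. The first term does not contribute to (12), because $e_{ij}^2=0$. The second is given by ${\rm Tr}[e_{ij}{\cal K}_u(e_{ij})]=\frac23P_{ji}^2/f_U^2$. For the third we use

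$$\|{\cal K}_u(e_{ij})\|\le\frac{\hat Y_t^2\sqrt{P_{ii}P_{jj}}}{f_U^2},\qquad \|{\cal R}\|\le\frac1{f_Q^2(1-\epsilon_u-\epsilon_d)},$$

with the Frobenius norm on matrices. Altogether,

$$C_{ij}=\frac{\frac23P_{ji}^2+\theta\,P_{ii}P_{jj}}{4f_U^2\big(f_Q^2-\hat Y_i^2\hat Y_j^2/f_D^2\big)^2},\qquad|\theta|\le\frac{\epsilon_u}{1-\epsilon_u-\epsilon_d}. \tag{13}$$

Both terms carry the CKM suppression of the SM box diagram. For equal $f_X$,

$$C_{ij}\simeq\frac{\hat Y_t^4}{6f^6}\,(V_{ti}^*V_{tj})^2 . \tag{14}$$

The derivation used only (4) and (6). It remains valid if any number of extra triplets acquire VEVs.

The effect of the splitting (10) is found in the same way, by expanding the inverse of $A\mapsto f^2(A+\frac12\Pi\{\delta,A\})$. The first order vanishes, and the second gives

$$C_{ij}=\frac{\delta_{ji}^2}{24f^2}=\frac{(\delta m^2_{ji})^2}{6M_V^4f^2}.$$

Even for $\delta m^2_{21}=(100\ {\rm GeV})^2$, with $M_V=4$ TeV and $f=25$ TeV, this is only $10^{-16}\ {\rm GeV}^{-2}$.

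### 3.2 Spectator loops

The spectator couplings are unrelated to the Yukawas, so they violate MFV. At one loop they enter meson mixing through the vector self-energy.

Divide the spectators of $SU(3)_X$ into four groups: charged fermions, charged scalars, neutral fermions and neutral scalars. For each group, let $w$ be the difference between its largest and smallest mass, and $k$ the number of triplets and antitriplets it contains. For $X=Q,U,D$ the charged groups have $k=1,2,1$, and the neutral ones have $k=k_0=4,4,5$. Let $m_+$ and $m_-$ be the largest and smallest neutral fermion masses, and define

$$\Delta_X^2=\sum_{\rm groups}k\,w^2+12\,k_0\,m_+^2\ln\frac{m_+}{m_-}. \tag{15}$$

In Appendix B we show that, at leading order in $Y/f$,

$$|C^1|\le\frac{\Delta_Q^2}{384\pi^2f_Q^4},\qquad|\tilde C^1|\le\frac{\Delta_q^2}{384\pi^2f_q^4}. \tag{16}$$

These bounds hold for arbitrary mixing angles and phases, and for arbitrary supersymmetry breaking in the spectator masses. No spectator is charged under two flavor groups, so left-right operators arise only with the factor $r_{ij}$. For equal $f_X$, the spectator contribution therefore satisfies (11) whenever

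$$f>19\ {\rm TeV}\left(\frac{\Delta_Q^2+\Delta_D^2}{{\rm TeV}^2}\right)^{1/4}. \tag{17}$$

This is the main flavor constraint on the model. It requires the spectators to be light compared with $f$, or nearly degenerate. Small spectator couplings are technically natural.

The charged spectators also mix the flavor vectors with the photon. This gives a $\Delta F=1$ operator $J_{ij}\cdot J_{em}$, whose coefficient is at most

$$\frac{k\,\alpha}{8\pi f^2}\ln\frac{m_{max}}{m_{min}} . \tag{18}$$

Here the mass ratio is the larger of those in the two charged groups (see Appendix B). For $s\to d$ transitions in our examples, (18) is below $4\cdot10^{-7}\ {\rm TeV}^{-2}$. That is a tenth of the natural size $G_F\alpha\,|{\rm Im}\,V_{ts}^*V_{td}|/\pi$ of the CP violating electroweak penguin of the SM.

### 3.3 Other contributions

For the remaining flavor effects we give only order of magnitude estimates.

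Flavon exchange and the box diagrams with heavy quarks or superpartners are of MFV type, by Sec. 2.2. Flavon exchange is further suppressed by quark masses. The boxes are of order $(V_{ti}^*V_{tj})^2/(4\pi M)^2$, with $4\pi M\approx40$ TeV for masses $M$ of 3 TeV. The limits of [1] probe this scale only up to 8–16 TeV.

A non-universal $\delta m^2$ is passed on to the squarks by the $D$-terms [14]. Spectators with fermion mass $m_E$ and soft mass $\tilde m$ induce $\delta m^2\sim(m_E/f)^2\tilde m^2/4\pi^2$ per e-fold of running. In our examples, ten e-folds and 3 TeV squarks give mass insertions of about $10^{-4}$. The resulting left-right gluino box is about $10^{-18}\ {\rm GeV}^{-2}$, below the limit of $1.8\cdot10^{-17}\ {\rm GeV}^{-2}$ [1].

### 3.4 Electroweak tests

The left-handed quarks mix with their heavy partners by an angle $s_{Li}\simeq\lambda_q\langle H_q\rangle c_i^2/M_q$. This mixing is diagonal in the mass basis, so the $Z$ has no tree-level FCNC. Unlike in [2], it is largest for the light generations.

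For $M_u/\lambda_u=5.4$ TeV we have $s_L^2=1.0\cdot10^{-3}$ for the up and charm quarks. The squared entries of the first row of the CKM matrix then add up to $0.9990$, against the measured $0.9984\pm0.0007$ [15]. The hadronic $Z$ width decreases by a fraction $8\cdot10^{-4}$, which is less than its experimental error. The one-loop formula of [2], applied to each generation, gives $T<0.01$.

## 4 Signatures

The characteristic signal is a cluster of nearly degenerate leptophobic resonances. It includes the vectors that turn $d$ into $s$ and $u$ into $c$, which are among the heaviest states in the inverted hierarchy.

Since $\sum_b(T^b_{11})^2=1/3$, production from $u\bar u$ and $d\bar d$ is like that of a single $Z'$ with quark coupling $g/\sqrt3$. Dijet searches exclude such a $Z'$ with coupling 0.2 up to about 3.8 TeV [16]. Our examples lie beyond this reach.

The charged spectators look like vector-like singlet leptons, and they can also be produced in decays of the vectors. Their direct limits depend on the small couplings through which they decay, and we have not recast those searches. Their contribution to (15) depends only on mass differences, so raising their common mass does not weaken (16).

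## 5 Examples

In both examples the three factors have the same $g$ and $f$. We take $\tan\beta=10$, with $y_t=0.8$ and $y_b=0.13$ at a few TeV, and the following parameters.

| $M_u$ | $M_d$ | $\mu_{u,d}$ | $\lambda_u$ | $\lambda_u'$ | $\lambda_d$ | $\lambda_d'$ |
|---|---|---|---|---|---|---|
| 5.4 TeV | 3 TeV | 10 TeV | 1 | 1.2 | 0.5 | 1 |

The quark masses then require

$$Y_u\approx V^T{\rm Diag}(3\cdot10^{-5},\,1\cdot10^{-2},\,6)\ {\rm TeV},\qquad Y_d\approx{\rm Diag}(7\cdot10^{-4},\,1.5\cdot10^{-2},\,0.8)\ {\rm TeV}.$$

The heavy quarks lie between 3 and 9 TeV, and the heavy flavons between 10 and 13 TeV. We give the spectator scalars a common soft mass of 2 TeV and small $A$-terms. Their spreads then come mainly from the fermion masses and from the $F$-terms of $S_X$, which are at most $\kappa f^2$. The values of $w$ quoted below are upper limits.

### 5.1 First example: Anarchic spectators

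Take $f=25$ TeV and $g=0.16$, with $\kappa\approx0.02$ and $m\approx0.7$ TeV. By (8), all 24 vectors lie between 3.88 and 4.12 TeV.

Let the charged fermions lie anywhere between 0.5 and 1 TeV, and the neutral ones between 10 and 30 GeV. The charged scalars have $w=0.5$ TeV and the neutral ones $w=0.1$ TeV. Then $\Delta^2_{Q,U,D}\le0.59,\ 1.09,\ 0.62\ {\rm TeV}^2$.

The table gives the coefficients from (13) and (16) in ${\rm GeV}^{-2}$. The last column is the limit of [1] on the imaginary part, which in each case is stronger than the limit on the real part. We neglect QCD running, which would reduce the predictions slightly.

| | tree level | spectator loops | limit |
|---|---|---|---|
| $K$ | $1\cdot10^{-19}$ | $<8.2\cdot10^{-16}$ | $2.0\cdot10^{-15}$ |
| $D$ | $\lesssim2\cdot10^{-23}$ | $<1.2\cdot10^{-15}$ | $7.5\cdot10^{-15}$ |
| $B_d$ | $7\cdot10^{-17}$ | $<8.2\cdot10^{-16}$ | $8.0\cdot10^{-13}$ |
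| $B_s$ | $2\cdot10^{-15}$ | $<8.2\cdot10^{-16}$ | $6.7\cdot10^{-12}$ |

The limits are met for every orientation of the spectator couplings.

### 5.2 Second example: A lower scale

In the $SU(3)^3$ example of GRV, the one light vector has coupling $(g_Q^{-2}+g_U^{-2}+g_D^{-2})^{-1/2}=0.22$. Its ratio of mass to coupling is 13 TeV. We can reach the same scale with the entire group.

Take $f=13$ TeV and $g=0.35$, with $\kappa\approx0.027$ and $m\approx0.4$ TeV. All vectors lie between 4.03 and 5.02 TeV. Let the charged fermions lie between 0.5 and 0.6 TeV, and the neutral ones between 7 and 20 GeV. The charged and neutral scalars have $w=0.2$ and $0.05$ TeV. Then $\Delta^2_{Q,U,D}\le0.081,\ 0.131,\ 0.089\ {\rm TeV}^2$, and the coefficients are as follows.

| | tree level | spectator loops | limit |
|---|---|---|---|
| $K$ | $6\cdot10^{-18}$ | $<1.6\cdot10^{-15}$ | $2.0\cdot10^{-15}$ |
| $D$ | $\lesssim1\cdot10^{-21}$ | $<2.0\cdot10^{-15}$ | $7.5\cdot10^{-15}$ |
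| $B_d$ | $3\cdot10^{-15}$ | $<1.6\cdot10^{-15}$ | $8.0\cdot10^{-13}$ |
| $B_s$ | $8\cdot10^{-14}$ | $<1.6\cdot10^{-15}$ | $6.7\cdot10^{-12}$ |

The price of the lower scale is that the charged spectators must be degenerate to about 20%. Their angles and phases are still arbitrary.

## 6 Discussion

We have shown that the full $SU(3)^3$ can be gauged with no VEV above 13–25 TeV. Compared with the inverted hierarchy, the number of $SU(3)^3$ vectors at a few TeV goes from one to 24, and the highest breaking scale falls by almost four orders of magnitude. The flavor scale is also tied to supersymmetry breaking through (5).

The construction needs supersymmetry and more fields than [2]. We have parametrized the soft terms rather than derived them from a mediation mechanism, and we have shown only that the vacuum is a local minimum. As in [2], the Yukawa hierarchies are accommodated but not explained.

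The extra matter also limits the range of validity. At one loop the hypercharge coupling has a Landau pole near $10^6$ TeV, and we estimate that $\lambda_u$ and $\lambda_u'$ become strong at $10^4$–$10^5$ TeV. Whatever completes the model there must respect the flavor bounds that apply to any extension of the SM. Such a completion, the lepton flavor group and the cosmology of the neutral spectators are left for future work.

## A Stability of the Vacuum

We take the flavon soft terms to be

$$V_{soft}=-m^2\sum_\phi|\phi|^2-\Big(\sum_Xa_X\det S_X+h.c.\Big),$$

which respect (9). Squarks and spectators have positive squared masses and no VEVs.

For $\kappa_X=m=a_X=0$, the vacua solve (3) and (4). They correspond to closed orbits of the complexified gauge group [17]. For invertible $S_X$ these orbits are labeled by the three $\det S_X$. All other flavon scalars are eaten, or have masses of order $gf$ or $\mu_q$.

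Now count $\kappa f$, $m$ and $a/\kappa$ as small quantities of the same order. At second order, the potential on this moduli space is $V_{soft}$ plus the squared $F$-terms of $S$ and $Y$, minimized over $\bar Y$.

Start with $a_X=0$, $\kappa_Q=\kappa_U=\kappa$, $h_d=0$ and $h_u={\rm Diag}(0,0,h)$. The field $S_D$ decouples. Its potential is $3\kappa_D^2f_D^4-3m^2f_D^2$, which is minimized at (5). For the other two factors, use units in which $\mu_u/h=1$ and write

$$S_X=e^{i\alpha_X/3}\,{\rm Diag}\big(f_X,f_X,\sqrt{\rho_X}\big),\qquad\zeta=\sqrt{\rho_Q\rho_U},\qquad\sigma=\rho_Q+\rho_U .$$

Equations (3) and (4) give $\hat Y_t=\zeta$ and $f_X^2=\rho_X+\zeta^2$. Only $(\bar Y_u)_{33}$ is sourced. Let $\eta$ be $\mu_u(\bar Y_u)_{33}$, up to a phase. The $F$-term potential is

$$V_F=|\eta|^2+\sum_{X=Q,U}\Big[2\kappa^2f_X^2\rho_X+\big|\kappa f_X^2e^{i\alpha_X}-\eta\,\zeta/\sqrt{\rho_X}\big|^2\Big].$$

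Minimizing over $\eta$ subtracts $\kappa^2\zeta^2\big|\sum_Xf_X^2e^{i\alpha_X}/\sqrt{\rho_X}\big|^2/(1+\sigma)$ from its value at $\eta=0$. The relative phase therefore has a strict minimum at $\alpha_Q=\alpha_U$. There the full potential is

$$\frac V{\kappa^2}=3\sigma^2-6\zeta^2+4\zeta^2\sigma+2\zeta^4-\frac{\zeta^2(1+\zeta)^2(\sigma+2\zeta)}{1+\sigma}-\frac{m^2}{\kappa^2}(3\sigma+5\zeta^2).$$

On the symmetric line $\sigma=2\zeta$ this becomes $v(\zeta)-(m^2/\kappa^2)(6\zeta+5\zeta^2)$, with

$$v=6\zeta^2+4\zeta^3+\frac{2\zeta^4}{1+2\zeta},\qquad v'=12\zeta+12\zeta^2+\zeta^2\,\frac{8\zeta+12\zeta^2}{(1+2\zeta)^2}.$$

The last fraction increases from 0 to 3. Any $\zeta>0$ is a stationary point for the choice

$$m^2/\kappa^2=v'/(6+10\zeta)\le2\zeta .$$

The second derivative along the line is then at least $12+24\zeta-20\zeta>0$.

The transverse direction is $\rho_{Q,U}=\zeta e^{\pm u}$, for which $\sigma=2\zeta\cosh u$. It is stable because, at $u=0$,

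$$\frac{\partial_\sigma V}{\kappa^2}=12\zeta+4\zeta^2-\frac{\zeta^2(1+\zeta)^2(1-2\zeta)}{(1+2\zeta)^2}-\frac{3m^2}{\kappa^2}\ge6\zeta+3\zeta^2>0 .$$

Since $\hat Y_t^2/f^2=\zeta/(1+\zeta)$, this covers every $\hat Y_t<f$.

Two phases are still flat. Small positive $a_X$ fix them at zero, and the Hessian becomes positive definite.

Finally, turn on the remaining small entries of $Y_{u,d}$ at fixed $f_X$, defining $S_X$ and $h_q$ by (3) and (4). The potential on the moduli space changes slightly. The $a_X$ multiply the moduli linearly, so a small complex shift of them restores the three complex stationarity conditions. The Hessian stays positive by continuity. In the examples, the expansion parameter of this last step is $\hat Y_b^2/f^2<4\cdot10^{-3}$.

## B Spectator Loops

At leading order in $Y/f$, the quark current sources the field $A=-J/(2f^2)$. The $\Delta F=2$ coefficient therefore has magnitude $|\Gamma|/(4f^4)$. Here $\Gamma\,a_\mu a_\mu$ is the one-loop Euclidean potential, at second order, in the constant background $A_\mu=a_\mu e_{ij}$ with $i\neq j$.

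Let $T$ represent $e_{ij}$ on a group of spectators. They are triplets, antitriplets or singlets, so

$$T^2=0,\qquad{\rm Tr}\,T^\dagger T=k .$$

### B.1 Scalars and charged fermions

Let $G=(p^2+\mathsf m^2)^{-1}$, where the Hermitian squared mass matrix $\mathsf m^2$ has eigenvalues in $[a,b]$. Write $\int_p=\frac1{16\pi^2}\int p^2dp^2$.

For complex scalars, expand $\int_p{\rm Tr}\ln[(p+A)^2+\mathsf m^2]$. The seagull term vanishes because $T^2=0$, which leaves

$$\Gamma_S=-\frac12\int_pp^2\,{\rm Tr}(TGTG). \tag{19}$$

Again because $T^2=0$, the trace does not change if we subtract a multiple of the identity from $G$. Subtracting the midpoint of its spectrum gives

$$|{\rm Tr}(TGTG)|\le\frac k4\Big(\frac1{p^2+a}-\frac1{p^2+b}\Big)^2 .$$

The integral converges, and

$$|\Gamma_S|\le\frac k{128\pi^2}\Big[a+b-\frac{2ab\ln(b/a)}{b-a}\Big]\le\frac{k\,w^2}{96\pi^2},\qquad w=\sqrt b-\sqrt a . \tag{20}$$

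For the last step, let $x=(a+b)/2$ and $z=\sqrt{ab}$. The logarithmic mean obeys $(b-a)/\ln(b/a)\le(x+2z)/3$ [18]. The bracket is therefore at most $2(x-z)(x+3z)/(x+2z)$. This is at most $\frac43w^2$, because $2(x-z)=w^2$ and $z\le x$.

The neutral scalars mix with their conjugates. Doubling the field space replaces $T$ by $T\oplus(-T^T)$ and adds a factor $1/2$, so (20) is unchanged.

For Weyl fermions with symmetric mass matrix ${\cal M}$, and $\mathsf m^2={\cal M}^\dagger{\cal M}$, the loop is

$$\Gamma_F=\int_p\Big[-\tfrac12p^2\,{\rm Tr}(TGTG)+{\rm Tr}\big(T^T{\cal M}GTG{\cal M}^\dagger\big)\Big]. \tag{21}$$

For the charged fermions, ${\cal M}$ pairs antitriplets with flavor singlets. The second term then vanishes, and (20) applies.

### B.2 Neutral fermions

Define

$$Z=T^T{\cal M}+{\cal M}T,\qquad\tilde Z={\cal M}^\dagger T^T+T{\cal M}^\dagger .$$

Using ${\cal M}G{\cal M}^\dagger=1-p^2G^T$ and $T^2=0$, we can rewrite (21) as

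$$\Gamma_F=\frac12\int_p\Big[p^2\,{\rm Tr}(TGTG)+{\rm Tr}\big(ZG\tilde ZG^T\big)\Big]. \tag{22}$$

The first term is bounded by (20).

To treat the second, let ${\cal M}_1(S)$ be the part of ${\cal M}$ that is linear in $S$. Gauge invariance of $W$ gives $Z=-{\cal M}_1(e_{ij}S)$ and $\tilde Z^\dagger=-{\cal M}_1(e_{ji}S)$. By Schur's lemma, the invariant form ${\rm Tr}[{\cal M}_1(S')^\dagger{\cal M}_1(S)]$ equals ${\rm Tr}(S\,\Omega\,S'^\dagger)$ for some matrix $\Omega$. Hence

$${\rm Tr}\,Z\tilde Z={\rm Tr}(e_{ij}S\,\Omega\,S^\dagger e_{ij})=0,$$

and the logarithmic divergence cancels. In the mass basis, the second term of (22) is

$$-\frac1{32\pi^2}\sum_{r,t}Z_{rt}\tilde Z_{tr}\,\ell_{rt},\qquad\ell_{rt}=\frac{m_r^2\ln m_r^2-m_t^2\ln m_t^2}{m_r^2-m_t^2}.$$

By the mean value theorem, $\ell_{rt}$ lies between $1+\ln m_-^2$ and $1+\ln m_+^2$. We may subtract the midpoint of this interval, since ${\rm Tr}\,Z\tilde Z=0$. Using $\|Z\|,\|\tilde Z\|\le2\sqrt{k_0}\,m_+$, the term is at most

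$$\frac{k_0\,m_+^2}{8\pi^2}\ln\frac{m_+}{m_-}$$

in magnitude. Adding the four groups gives $|\Gamma|\le\Delta_X^2/(96\pi^2)$, which proves (16).

### B.3 Mixing with the photon

Normalize the photon field to include its coupling. A group of spectators of unit charge gives the threshold correction

$$\pm\frac{\beta}{32\pi^2}\,{\rm Tr}\big(F_X^{\mu\nu}\ln\mathsf m^2\big)\,F_{\mu\nu},$$

with $\beta=2/3$ for fermions and $\beta=1/3$ for scalars. Substituting $\partial_\mu F^{\mu\nu}=e^2J_{em}^\nu$ and $A=-J/(2f^2)$, the coefficient of $J_{ij}\cdot J_{em}$ has magnitude $\beta\alpha\,|{\rm Tr}(T\ln\mathsf m^2)|/(8\pi f^2)$.

The matrix $T$ is traceless and has $k$ unit singular values. Subtracting the midpoint of the spectrum of $\ln\mathsf m^2$ therefore bounds the trace by $k\ln(m_{max}/m_{min})$. Summing over fermions and scalars gives (18).
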